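\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\gw}[2]{\langle\!\langle\,#2\,\rangle\!\rangle_{#1}}
\newcommand{\cor}[1]{\langle #1\rangle}
\newcommand{\Mb}{\overline{M}}
\newcommand{\vs}{\mathcal S}
\newcommand{\vd}{\mathcal D}
\newcommand{\vx}{\mathcal X}
\newcommand{\vl}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\sD}{\mathsf D}
\newcommand{\sI}{\mathsf I}
\newcommand{\sM}{\mathsf M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Q}{\mathbb Q}

\title{Solving higher genus generating functions without semisimplicity: a necessary and sufficient condition}
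\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Relations among tautological classes on $\Mb_{g,n}$ give differential equations, called universal equations, for the generating functions $F_g$ of descendant Gromov-Witten invariants. In \cite{L1}, X.~Liu used the quantum product on the big phase space to draw two conclusions from the genus-2 universal equations. The first reduces the genus-2 Virasoro conjecture to the $L_1$-constraints. The second, \cite[Theorem 5.17]{L1}, solves for $F_2$ in terms of $F_0$ and $F_1$. It assumes that the minimal polynomial of the Euler vector field has simple roots and that a further compatibility condition holds. Liu expected that these hypotheses could be weakened.

A proof of the Virasoro conjecture for all smooth projective varieties has recently been announced \cite{LW}. It does not say when $F_g$ can be computed from lower genus data. In this paper we find the optimal form of Liu's second theorem, in every genus, both with and without the Virasoro constraints.

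Let $A$ be the quantum cohomology algebra at a generic point of the small phase space, and let $E\in A$ be the Euler vector field. Let $\fn$ be the nilradical of $A$ and let $e_i$ be the primitive idempotents. Let $d_i\geq 0$ be the largest integer with $e_i\,\fn^{d_i}\neq0$. Our condition is
\begin{equation}\tag{$*$}
E\in \mathrm{span}\{e_i\}+\fn^2,\qquad\text{and}\qquad d_i\notin\{2,3\}\ \text{ for all } i.
\end{equation}
By the {\it genus-$g$ equations} we mean the genus-$g$ universal equations together with the string, dilaton and quasi-homogeneity equations. The main result, Theorem~\ref{thm:main}, is the following dichotomy.

\begin{quote}\it
If $(*)$ holds, then for every $g\geq2$ the genus-$g$ equations give a finite formula for $F_g$ on the big phase space in terms of lower genus data. If $(*)$ fails, then for every $g\geq2$ these equations have a second solution near a generic point, even after all genus-$g$ Virasoro constraints are added.
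\end{quote}

In particular, the simple roots hypothesis of \cite{L1} suffices by itself in all genera. We will see that the two hypotheses of \cite{L1} together force semisimplicity. Condition $(*)$ does not, and it allows $E$ to have arbitrarily large Jordan blocks.

The general results previously known concern the semisimple case $\fn=0$. There $F_g$ is given by Givental's formula \cite{Gi}, which Teleman \cite{Te} proved using the stable cohomology of moduli spaces. It is also determined by the Virasoro constraints and the $(3g-2)$-jet property \cite{DZ2}. That universal equations suffice in the semisimple case was shown in genus 1 in \cite{DZ1} and in genus 2 in \cite{L1}. It was expected in all genera in \cite{L2} (see also \cite[Section 5]{JW}), and this is the case $\fn=0$ of our theorem. Our main concern is the case $\fn\neq0$.

Our formula for $F_g$ is the outcome of a finite elimination, and we do not write it in closed form. When $(*)$ fails, we do not claim that the second solution is a power series at the origin, or that it extends to higher genera. We do not use \cite{LW}.

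The relations used for the elimination are those of \cite{CJ}, \cite{CJWZ} and \cite{Ge}. Several ideas come from other work. Powers of the theta divisor were used to eliminate $\psi$-classes in \cite{CGJZ}. Lemma~\ref{lem:nil} follows arguments of \cite{RW} and \cite{Gr}. We let marked points collide as in \cite{Ha}, and we use the Poisson closedness of the spectral cover as in \cite{HMT}. Deformations by classes vanishing on the boundary appear in \cite{PZ}. The link between $\lambda_g\lambda_{g-1}$ and the Virasoro constraints is due to \cite{GP}.

Section~\ref{sec:univ} reduces the problem to the small phase space. Section~\ref{sec:qde} contains the genus-0 computations. In Section~\ref{sec:coll} we rewrite the genus-$g$ equations using correlation functions whose arguments are differential operators. Sufficiency of $(*)$ is proved in Section~\ref{sec:solve} and necessity in Section~\ref{sec:nec}. The computation with the Virasoro vector fields is in the appendix.

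\section{Universal equations on the big phase space}\label{sec:univ}

Let $V$ be a smooth projective variety, or a compact symplectic manifold, of complex dimension $c$. As in \cite{L1}, whose notation we follow, assume $H^{\rm odd}(V;\mathbb C)=0$. Let $\gamma_1=e,\gamma_2,\dots,\gamma_r$ be a basis of $H^*(V)$, where $e$ is the identity and $\deg\gamma_\alpha=2q_\alpha$. Indices are raised with the Poincar\'e pairing $\eta$, and repeated Greek indices are summed.

The function $F_g$ is a power series in the variables $t^\alpha_m$ over a Novikov field, and $\gw{g}{W_1\cdots W_n}$ is its $n$-th covariant derivative. Let $\ft$ be the prime ideal of series which vanish on the small phase space. Let $\mathcal P$ be the localization of the ring of series at $\ft$. We use vector fields in which each monomial in the $t_m^\alpha$, $m\ge1$, occurs in only finitely many coefficients, and their multiples by elements of $\mathcal P$.

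Recall that $U\bullet W=\gw{0}{U\,W\,\gamma^\mu}\gamma_\mu$ and $T(W)=\tau_+(W)-\gw{0}{W\,\gamma^\mu}\gamma_\mu$, where $\tau_\pm$ shift the level of descendants. Let $\vs$, $\vd=T(\vs)$ and $\vx$ be the string, dilaton and Euler vector fields. On the small phase space $\vs=e$ and $\vx=E$. For $g\ge2$,
\begin{equation}\label{eq:sdx}
\vs F_g=0,\qquad \vd F_g=(2g-2)F_g,\qquad \vx F_g=(3-c)(1-g)F_g .
\end{equation}
By \cite[Section 1]{L1} we have $\nabla_W\vs=-\tau_-W$, $\nabla_W\vd=-W$, and
\begin{gather}
\nabla_UT(W)=T(\nabla_UW)-U\bullet W,\qquad U\bullet T(W)=0,\label{eq:T}\\
W=T^k(\tau_-^kW)+\sum_{a<k}T^a(\vs\bullet\tau_-^aW).\label{eq:expand}
\end{gather}
Together with the formula for $\nabla\vx$ in \cite[Section 3]{L1}, these give, for $W=T^a\gamma_\alpha$,
\begin{equation}\label{eq:brackets}
[\vs,W]=0,\qquad[\vd,W]=W,\qquad[\vx,W]=(a+q_\alpha-1)W.
\end{equation}

A stable graph with $n$ legs, decorated by $\psi$- and $\kappa$-classes, defines a product of correlation functions, one for each vertex. Leg $j$ carries a vector field $W_j$, and each edge carries $\gamma_\mu\otimes\gamma^\mu$. Each $\psi$-class acts as $T$. The $\kappa$-classes are written as push-forwards of products of classes $\psi^{b+1}$ at extra points, and these points carry $T^{b+1}\vs$. If a linear combination $\xi$ of decorated graphs vanishes in $H^*(\Mb_{g,n})$, then the corresponding combination of products vanishes. These are the {\it genus-$g$ universal equations}.

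Fix $g\geq2$. If a graph has a vertex of genus $g$, then it is a tree and its other vertices have genus $0$. Hence each genus-$g$ equation is the sum of a {\it linear part}, which is linear in $F_g$ with coefficients depending on $F_0$, and of terms of lower genus.

Treat the genus-$g$ correlation functions as formal symbols, symmetric and $\mathcal P$-multilinear in their arguments. Let $\cN_g$ be the $\mathcal P$-module which they generate, modulo the linear parts of the universal equations and all covariant derivatives of (\ref{eq:sdx}). Write $[\xi\,|\,W_1,\dots,W_n]\in\cN_g$ for the linear part attached to $\xi$. It depends only on the cohomology class of $\xi$, and $[1\,|\ ]$ is the symbol of $F_g$. Let $\pi$ forget the last point. Comparing (\ref{eq:T}) with the formulas for $\pi^*\psi$ and $\pi^*\kappa$ gives the usual rule
\begin{equation}\label{eq:der}
U[\xi\,|\,W_1,\dots,W_n]=[\pi^*\xi\,|\,W_1,\dots,W_n,U]+\sum_j[\xi\,|\dots,\nabla_UW_j,\dots].
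\end{equation}
So the genus-$g$ equations are closed under differentiation, and vector fields act on $\cN_g$.

\begin{defi}
{\rm We call $F_g$ {\it solvable} if $f\,[1\,|\ ]=0$ in $\cN_g$ for some $f\neq0$.}
\end{defi}

This means that a finite linear combination of the genus-$g$ equations expresses $F_g$ as a polynomial in correlation functions of genus less than $g$. Expand all arguments by (\ref{eq:expand}). Linear algebra then shows that the coefficients can be taken rational in the coordinates and in genus-0 correlation functions.

Let $K$ be an algebraic closure of the field $\mathcal P/\ft\mathcal P$ of functions on the small phase space. Put $\cN=\cN_g\otimes_{\mathcal P}K$. Since $\psi_j$ is nilpotent, (\ref{eq:expand}) shows that $\cN_g$ is generated by the symbols
\begin{equation}\label{eq:gens}
[1\,|\,T^{a_1}\gamma_{\alpha_1},\dots,T^{a_n}\gamma_{\alpha_n}].
\end{equation}
It also shows that the image of a symbol in $\cN$ depends only on the values of its arguments on the small phase space.

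\begin{lem}\label{lem:small}
If $\cN=0$, then $F_g$ is solvable.
\end{lem}
\pf Let $\cN_g(m)$ be generated by the symbols (\ref{eq:gens}) with $\sum a_j-n\geq-m$. By (\ref{eq:T}), it is stable under the vector fields $T^b\gamma_\beta$ with $b\geq1$.

By the main theorem of \cite{CJWZ}, a $\psi$-monomial of degree $a\geq g$ is a combination of decorated boundary strata without $\kappa$-classes. Suppose that a nonzero term has a genus-$g$ vertex, of valence $n'$ and $\psi$-degree $a'$. Then $n'<n$, and counting dimensions at the genus-0 vertices gives $a'-n'\geq a-n$. So $\cN_g(m)$ is generated by its symbols with $\sum a_j<g$, which are finite in number.

If $\cN=0$, it follows that $\cN_g(0)\subset\ft\,\cN_g(m)$ for some $m\geq0$. Choose a minimal set of generators $n_k$ of $\cN_g(m)$. Let $J$ be the ideal generated by the coefficients $f_k$ of all expressions $\sum f_kn_k$ which lie in $\cN_g(0)$. Minimality gives $J\subset\ft\mathcal P$. Differentiating these expressions shows that $J$ is stable under the $T^b\gamma_\beta$, $b\geq1$. Hence it is stable under each $T(\partial/\partial t^\beta_{b-1})$, which is $\partial/\partial t^\beta_b$ plus a primary field. For a nonzero series in $\ft$, one of these fields lowers its order in the descendant variables. Therefore $J=0$, and $[1\,|\ ]\in\cN_g(0)=0$. $\Box$

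\section{Quantum differential operators and the Euler vector field}\label{sec:qde}

The derivations $\partial_\alpha=\partial/\partial t_0^\alpha$ extend to $K$. Let $A=H^*(V)\otimes K$, with product $\gamma_\alpha\bullet\gamma_\beta=C_{\alpha\beta}^\mu\gamma_\mu$. We regard its elements as vector fields. Fix a local factor $A_i=e_iA$ and write $d=d_i$. Let $\epsilon:A\to K$ be the corresponding character, and put $\fm=\ker\epsilon$ and $u=\epsilon(E)$. The first half of $(*)$ says that $E\in Ke+\fm^2$ for every $i$.

Let $q$ be the linear map $\gamma_\alpha\mapsto q_\alpha\gamma_\alpha$. Quasi-homogeneity gives $\partial_\alpha(E\bullet)=\gamma_\alpha\bullet+[\gamma_\alpha\bullet,q]$. Differentiate $u\dim A_i={\rm tr}(e_i\bullet E\bullet)$. The derivative of a projector is off-diagonal, so we obtain
\[ \epsilon(v)=vu\qquad(v\in A).\]
In particular $[\fm,\fm]\subset\fm$, $eu=1$ and $Eu=u$. Let $H=\nabla^2u$ be the Hessian.

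Let $z$ be a central variable. Let $\sD$ be the ring of differential operators generated by $K[z]$ and the operators $\hat v=zv$, $v\in A$. Write $p_\alpha=z\partial_\alpha$, and put
\[\{P,Q\}=[P,Q]/z,\qquad \vartheta P=[z\partial_z+E,\,P].\]
Thus $\vartheta p_\alpha=q_\alpha p_\alpha$. The ring $\sD$ acts on $A[z]$ by $\hat v\mapsto z\nabla_v+v\bullet$. This identifies $A[z]$ with $\sD/\sI$, where the annihilator $\sI$ of $e$ is the left ideal generated by $\hat e-1$ and the $K$-bilinear expressions
\[P(v,w)=\widehat{v\bullet w}+z\,\widehat{\nabla_vw}-\hat v\hat w .\]
We have $\{\sI,\sI\}\subset\sI$ and $\vartheta\sI\subset\sI$.

Write $P^u=\exp(-u/z)\,P\exp(u/z)=\sum_{a\ge0}z^aP_a$, with $P_a$ free of $z$. Say that $P$ has {\it degree} $a$ if $P^u=z^aP_a$. A $K$-basis in degree $a$ is given by the monomials of degree $a$ in the commuting elements $z$ and $\tilde p_\alpha=p_\alpha-\partial_\alpha u$. The elements of positive degree span a maximal ideal $\sM=\sM_i$ which contains $\sI$. The power $\sM^a$ is spanned by the elements of degree at least $a$, and $\{\sM^a,\sM^b\}\subset\sM^{a+b-1}$.

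\begin{lem}\label{lem:lambda}
There is a $K$-linear function $\lambda$ on $Ke+\fm^2$ such that
\[\{P_1\mid P\in\sI\}=\{X-\lambda(X)\mid X\in Ke+\fm^2\}.\]
This space of operators is closed under commutators and under $[E,\cdot\,]$. If $E\in Ke+\fm^2$, then $\lambda(E)=(d-c)/2$.
\end{lem}
\pf The closure properties follow from those of $\sI$. The left side is spanned by $e$ and by the operators $P(v,w)_1=v\bullet w-H(v,w)$ with $v,w\in\fm$. So take $v_j,w_j\in\fm$, and put $X=\sum v_j\bullet w_j$ and $P=\sum P(v_j,w_j)$. To define $\lambda$, we must show that $X=0$ implies $\sum H(v_j,w_j)=0$.

The bracket $\{P,\cdot\,\}$ induces a derivation $\delta$ of the ring $A=\sD/(\sI+z\sD)$, namely
\[\delta y=[X,y]-\sum_j\big(v_j\bullet[w_j,y]+w_j\bullet[v_j,y]\big).\]
Define $s\in A$ by $\eta(s,\cdot)=\epsilon$. Then $s$ spans the one-dimensional socle $e_i\fm^d$ of $A_i$. We have $\eta(s,e)=1$ and $\eta(\nabla_vs,w)=H(v,w)$. Hence $\eta([X,s],e)=-s\,\eta(X,e)$, and
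\begin{equation}\label{eq:socle}
\eta(\delta s,e)=-s\,\eta(X,e)-\sum_j\big(2H(v_j,w_j)-s\,\eta(v_j,w_j)\big)=-2\sum_jH(v_j,w_j).
\end{equation}
If $X=0$, then $\delta A\subset\fm$ and $\delta\fm\subset\fm^2$. Derivations kill idempotents, so $\delta s\in e_i\fm^{d+1}=0$. Thus $\lambda$ exists.

Now suppose $X=E-ue$. The maps $\vartheta$ and $\{u(\hat e-1),\cdot\,\}$ induce the derivations $y\mapsto[E,y]+y$ and $y\mapsto u[e,y]$ of $A$. Consider the derivation
\[\delta'y=[E,y]+y-u[e,y]-\delta y=y-\epsilon(y)e+\sum_j\big(v_j\bullet[w_j,y]+w_j\bullet[v_j,y]\big).\]
It maps $A$ to $\fm$ and induces the identity on $\fm/\fm^2$. Hence $\delta's=d\cdot s$. On the other hand, $s=(\partial_\alpha u)\gamma^\alpha$ and $E\partial_\alpha u=q_\alpha\partial_\alpha u$. So $[E,s]+s=cs$ and $[e,s]=0$. Therefore $\delta s=(c-d)s$, and (\ref{eq:socle}) gives $\lambda(E)$. $\Box$

\medskip
If $E\in Ke+\fm^2$, the lemma provides an element
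\begin{equation}\label{eq:cE}
\cE\in\sI,\qquad \cE\equiv\hat E-u-\tfrac{d-c}2\,z\pmod{\sM^2}.
\end{equation}
The derivation $\Theta=\vartheta-\{\cE,\cdot\,\}$ of $\sD$ preserves $\sI$, and $\Theta z=z$. Since $\vartheta P-\{\hat E-u,P\}=[z\partial_z+u/z,P]$, we have
\begin{equation}\label{eq:Theta}
\Theta P\equiv aP\pmod{\sM^{a+1}}\qquad(P\in\sM^a).
\end{equation}

\noindent{\bf Remark}: Suppose that the minimal polynomial $f$ of $E$ has simple roots, so that $E=\sum u_je_j$. Then $X=E-ue$ equals $X\bullet(e-e_i)$. For this presentation of $X$, the derivation $\delta'$ is the identity on $e_i\fm$. So $d\leq1$, and $(*)$ holds. The compatibility condition of \cite[Section 5.4]{L1} restricts on the small phase space to $\sum f'(u_j)\,e_j\bullet(q-\frac c2)e_j=0$. Since $\epsilon(qe_i)=H(E,e_i)=-H(X,e-e_i)=(c-d)/2$, it forces $d=0$. Thus the two hypotheses of \cite[Theorem 5.17]{L1} together imply semisimplicity.

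\begin{lem}\label{lem:complete}
Let $\sM_*=\bigcap_i\sM_i$. Then $\sM_*^{rm}\subset\sI+z^m\sD$ for all $m$. The $\sM_*$-adic completion of $\sD$ is the product of the $\sM_i$-adic completions $\sD_i$.
\end{lem}
\pf Modulo $z$, the ideal $\sM_*$ acts on $A[z]$ through $\fn$, and $\fn^r=0$. This proves the inclusion. Lift the idempotents of $\sD/\sM_*=\prod_iK$ to $B=\sD/\sM_*^L$. The ring $B/zB$ is commutative. So for a lifted idempotent $\Pi$ we have $\Pi B(1-\Pi)=z\,\Pi B(1-\Pi)$, which is zero because $z$ is nilpotent. Likewise $(1-\Pi)B\Pi=0$. Thus the lifts are central, and $B=\prod_i\sD/\sM_i^L$. $\Box$

\medskip
We write $\Pi_i$ for the identity of $\sD_i$. Being a central idempotent, it is killed by $\vartheta$ and by every $\{P,\cdot\,\}$.

\section{Correlation functions with colliding points}\label{sec:coll}

For $|I|\geq2$, let $D_I\subset\Mb_{g,n}$ be the divisor on which the points in $I$ lie on a rational tail. Put
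\[z_j=\Delta_{jj}=-\psi_j+\sum_{I\ni j}D_I,\qquad\Delta_{jk}=\sum_{I\ni j,k}D_I\quad(j\ne k).\]
These are the pull-backs of $-\psi$ from $\Mb_{g,1}$ and of $D_{12}$ from $\Mb_{g,2}$. They satisfy $\Delta_{jk}\Delta_{jl}=\Delta_{jk}\Delta_{kl}$ for all $j,k,l$.

Let $\cR_n$ be the graded $\Q$-algebra with generators $\Delta_{jk}=\Delta_{kj}$ and only these relations. We also allow other finite index sets. For $\xi\in\cR_n$, let $\xi/I$ be obtained by identifying the indices in $I$. The {\it diagonals} are the $\Delta_{jk}$ with $j\neq k$. Call $\xi$ {\it null} if its class is a combination of decorated graphs with no vertex of genus $g$. Null elements form an ideal, and they stay null when indices are added.

\begin{lem}\label{lem:null}
{\rm(i)} The elements $z_j^{3g-1}$ and $\Delta_{jk}^{3g}$ are null.

{\rm(ii)} The sum of $\prod_{\{j,k\}}(\Delta_{jk}-\Delta_{0j}-\Delta_{0k}+z_0)$ over all perfect matchings of $\{1,\dots,2g+2\}$ is null.

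{\rm(iii)} For $m$ large, every monomial of degree at least $2g-2$ in $z_1,\dots,z_m$ is null modulo the ideal generated by the diagonals.
\end{lem}
\pf Part (i) holds for dimension reasons. Let $a_j$ be integers with sum $0$. Pixton's double ramification class vanishes in degree $g+1$ by the main theorem of \cite{CJ}. Modulo graphs with no vertex of genus $g$, that class is the exponential of
\[\tfrac12\sum_ja_j^2\psi_j-\tfrac12\sum_I\Big(\sum_{j\in I}a_j\Big)^2D_I=-\tfrac12\sum_{j,k}a_ja_k\Delta_{jk}\]
(see \cite[Section 2.2]{CJ}). So $(\sum a_ja_k\Delta_{jk})^{g+1}$ is null. Set $a_0=-\sum_{j\geq1}a_j$ and take the coefficient of $a_1\cdots a_{2g+2}$. This gives (ii).

Modulo diagonals the same element is $(\sum a_j^2z_j)^{g+1}$. Suppose that these powers do not span the forms of degree $g+1$. Then there is a nonzero form $f$ of degree $g+1$ such that $f(a_1^2,\dots,a_m^2)$ vanishes on $\sum a_j=0$. It then vanishes on all $2^{m-1}$ hyperplanes $\sum\pm a_j=0$, which is impossible if $2^{m-1}>2g+2$. This proves (iii) for $g\geq3$. For $g=2$, the relations of Mumford and Getzler for $\psi_1^2$ and $\psi_1\psi_2$ \cite{Ge} say that $z_1^2$ and $z_1z_2+2z_1\Delta_{12}$ are null. $\Box$

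\medskip
We will also use $\Psi_{n,m}=\prod_{l=n+1}^m\big(-z_l+\sum_{k<l}\Delta_{kl}\big)\in\cR_m$. For $j<l$, multiplying its $l$-th factor by $\Delta_{jl}$ gives $\Delta_{jl}\sum_{k<l,\,k\neq j}\Delta_{jk}$. By induction on the larger index,
\begin{equation}\label{eq:Psi}
\Delta_{jk}\Psi_{n,m}\in(\Delta_{j'k'}\mid j'<k'\leq n)\qquad(j\neq k).
\end{equation}

\begin{lem}\label{lem:rules}
There are elements $\cor{\xi;P_1,\dots,P_n}\in\cN$, additive in $\xi\in\cR_n$ and in each $P_j\in\sD$, which span $\cN$ and obey the following rules.
\begin{itemize}
\item[\rm(a)] They vanish if $\xi$ is null. A factor $z$ in $P_j$ equals a factor $z_j$ in $\xi$.
\item[\rm(b)] If $P,Q$ are in places $j,j+1$ and $\xi'=\xi/\{j,j+1\}$, then
\[\cor{\Delta_{j,j+1}\xi;\dots,P,Q,\dots}=\cor{\xi';\dots,PQ,\dots}.\]
\item[\rm(c)] If $\xi''$ is $\xi$ with the indices $j,j+1$ exchanged, then
\[\cor{\xi;\dots,P,Q,\dots}-\cor{\xi'';\dots,Q,P,\dots}=\cor{\xi';\dots,\{P,Q\},\dots}.\]
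\item[\rm(d)] They are left $K$-linear in $P_1$, and they vanish if $P_n\in\sI$.
\item[\rm(e)] Put an extra argument in front of ${\bf P}=(P_1,\dots,P_n)$, with an index not occurring in $\xi$. Then $\cor{\xi;1,{\bf P}}=0$ and $\cor{\xi;z,{\bf P}}=(2-2g)\cor{\xi;{\bf P}}$. For homogeneous $\xi$,
\[\cor{\xi;\hat E,{\bf P}}=\big((3-c)(1-g)+\deg\xi-n\big)\cor{\xi;{\bf P}}+\sum_j\cor{\xi;\dots,\vartheta P_j,\dots}.\]
\end{itemize}
\end{lem}
\pf Let ${\bf v}=(v_1,\dots,v_n)$ with $v_j=\gamma_{\alpha_j}$. The restriction of $\xi$ to $D_I$ is $\xi/I$ on the genus-$g$ factor. So in $\cN$, for $j\neq k$,
\begin{equation}\label{eq:diag}
[\Delta_{jk}\xi\,|\,{\bf v}]=\sum_{I\ni j,k}\gw{0}{{\bf v}_I\,\gamma^\mu}\,[\xi/I\,|\,\gamma_\mu,{\bf v}_{I^c}].
\end{equation}
If one of the insertions in $I$ is $e$ and $|I|\geq3$, that term vanishes. In particular, a point carrying $e$ which is tied to another point by a diagonal can be deleted.

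Apply $\vs$, $\vd$ and $\vx$ to $[\xi\,|\,{\bf v}]$, once by (\ref{eq:der}) and once vertex by vertex using (\ref{eq:brackets}). The result in $\cN$ is
\begin{gather}
[\xi\,|\,{\bf v},e]=0,\qquad[z_{n+1}\xi\,|\,{\bf v},e]=(2-2g)[\xi\,|\,{\bf v}],\label{eq:unit}\\
[\xi\,|\,{\bf v},E]=\Big((3-c)(1-g)+\deg\xi+\sum_j(q_{\alpha_j}-1)\Big)[\xi\,|\,{\bf v}].\label{eq:hom}
\end{gather}
In the second identity, $-\psi_{n+1}$ contributes $2-2g-n$ and the divisors $D_{\{j,n+1\}}$ contribute $n$.

Let $\mathsf W_n$ be the ring obtained from $\cR_n\otimes_\Q K^{\otimes n}$ by adjoining elements $p_\alpha^{(j)}$, $1\le j\le n$. They commute with each other and with $\cR_n$, and
\[[p^{(j)}_\alpha,f^{(k)}]=\Delta_{jk}\,(\partial_\alpha f)^{(k)}\qquad(f\in K).\]
Here a superscript denotes the tensor factor. There are homomorphisms $\sD\to\mathsf W_n$, $P\mapsto P^{(j)}$, with $z\mapsto z_j$, and $\mathsf W_1=\sD$. Identifying two indices gives a homomorphism $\mathsf W_n\to\mathsf W_{n-1}$.

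We define $\cor{\cdot}:\mathsf W_n\to\cN$ on a product $\xi\prod f_j^{(j)}\prod p^{(j)}_\alpha$ with all the $p$'s on the right. Insert $e$ at the points $1,\dots,n$. For each factor $p_\alpha^{(j)}$, add a new point $l$ carrying $\gamma_\alpha$ and multiply $\xi$ by $\Delta_{jl}$. Multiply the resulting symbol by $\prod f_j$. Now set
\[\cor{\xi;P_1,\dots,P_n}=\cor{\xi P_1^{(1)}\cdots P_n^{(n)}}.\]
Then $\cor{\xi;p_{\alpha_1},\dots,p_{\alpha_n}}=[\xi\,|\,{\bf v}]$. For $\xi=\prod(-z_j)^{a_j}$ this is (\ref{eq:gens}) plus symbols with fewer arguments. So these elements span $\cN$.

Rule (a) and the first half of (d) are clear. Deleting a point carrying $e$ gives $\cor{\Delta_{jk}w}=\cor{w/\{j,k\}}$ for $w\in\mathsf W_n$, which implies (b). In $\mathsf W_2$ we have $[P^{(1)},Q^{(2)}]=\Delta_{12}w$ for some $w$. Identifying the indices gives $w/\{1,2\}=\{P,Q\}$, which implies (c).

For the second half of (d), we must show that $\cor{\cdot}$ kills $w(p_1-1)^{(j)}$ and $w(p_\alpha p_\beta-C^\mu_{\alpha\beta}p_\mu)^{(j)}$. The first case is again the deletion of a point. For the second, take $w=\xi\prod f_k^{(k)}\prod_lp^{(j_l)}_{\alpha_l}$. Apply (\ref{eq:diag}) to the two new points coming from $p_\alpha p_\beta$. The result is a sum over subsets $L$ of the factors $p_{\alpha_l}^{(j_l)}$. In the term for $L$, these factors and $p_\alpha p_\beta$ are replaced by $\big(\prod_{l\in L}\Delta_{j_lj}\partial_{\alpha_l}\big)C^\mu_{\alpha\beta}\cdot p_\mu^{(j)}$. The Leibniz rule gives the same sum when $C^\mu_{\alpha\beta}$ is moved to the left in $w(C^\mu_{\alpha\beta}p_\mu)^{(j)}$.

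The first two formulas in (e) follow from (\ref{eq:unit}). For the third, extend $\vartheta$ to a derivation of $\mathsf W_n$ by $\vartheta\Delta_{jk}=\Delta_{jk}$, and consider $\hat E^{(0)}w$ with $w$ as above. Moving $\hat E^{(0)}$ past $f_j$ replaces $f_j$ by $Ef_j$. Apply (\ref{eq:hom}) to the remaining term. Each of the $n$ insertions $e$ contributes $-1$, and each $p_\alpha$ with its diagonal contributes $q_\alpha$. The total is $\cor{\vartheta w}+((3-c)(1-g)-n)\cor w$. $\Box$

\medskip
We call these elements {\it correlators}. Correlators with commuting arguments are governed by the following commutative rings. Let $B$ be a commutative $\Q$-algebra and $I$ a finite set. Let $C_I(B)$ be spanned by expressions $\int_Jw$, linear in $w\in\cR_{I\sqcup J}\otimes B^{\otimes(I\sqcup J)}$, where $J$ is any finite set. We impose three relations:
\begin{itemize}
\item the set $J$ may be relabelled;
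\item $\int_J\Delta_{jk}w=\int_{J\setminus j}w|_{j=k}$ for $j\in J$ and $k\ne j$;
\item $\int_J\xi w=0$ for null $\xi$.
\end{itemize}
The product is $\int_Jw\cdot\int_{J'}w'=\int_{J\sqcup J'}ww'$. We write $\int$ for the integral over one index.

\begin{lem}\label{lem:nil}
Let $a,b\in B[z]$. Then $\int ab-a^{(0)}\int b-b^{(0)}\int a$ is nilpotent in $C_{\{0\}}(B)$, and $a^{(1)}-a^{(0)}$ is nilpotent in $C_{\{0,1\}}(B)$.
\end{lem}
\pf For integrands $a,b$ in one integration index $j$, put
\[(a,b)=\textstyle\int ab-a^{(0)}\int b-b^{(0)}\int a+z_0\int a\int b .\]
Multiply the element in Lemma~\ref{lem:null}(ii) by $\prod_{j\geq1}a^{(j)}$ and integrate over $1,\dots,2g+2$. Each matching contributes $(a,a)^{g+1}$, so this power is zero. By polarization, $(a,b)$ is nilpotent. Since $z_0$ is nilpotent, the first claim follows. For the second, take $b=\Delta_{j1}$. Then $(a,b)=a^{(1)}-a^{(0)}+(z_0-\Delta_{01})\int a$, and $\Delta_{01}$ is nilpotent. $\Box$

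\section{Solving the genus-$g$ generating function}\label{sec:solve}

Put $L=r(3g-1)$.

\begin{lem}\label{lem:sep}
Correlators extend by continuity to arguments in $\prod_i\sD_i$. A correlator vanishes if two of its arguments lie in different factors $\sD_i$.
\end{lem}
\pf By Lemmas~\ref{lem:complete} and \ref{lem:null}(i), a correlator vanishes if $P_n\in\sM_*^L$. Move an argument to the last place using (c). By induction on $n$, the correlator vanishes if any $P_j$ lies in $\sM_*^{L+n-1}$. This gives the extension.

Let $P_j\in\sD_i$ and $P_k\in\sD_{i'}$ with $i\ne i'$. Let $B$ be the $\Q$-span of all the idempotents $\Pi_i$. By Lemma~\ref{lem:nil}, the element
\[\Pi_i^{(j)}\Pi_{i'}^{(k)}=\Pi_i^{(j)}\big(\Pi_{i'}^{(k)}-\Pi_{i'}^{(j)}\big)\]
of $C_{\{j,k\}}(B)$ is both idempotent and nilpotent, so it is zero. Elements of $B$ have zero bracket with everything. Hence, by (a)--(c), inserting expressions $\int_Jw$ into the given correlator defines a linear map $C_{\{j,k\}}(B)\to\cN$. It sends the displayed element to the given correlator. $\Box$

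\medskip
By this lemma and (e), $\cN$ is spanned by correlators with $n\geq1$ and with all arguments in a single $\sD_i$. Fix $i$, consider only such correlators, and write $P$ for $\Pi_iP$. Rules (a)--(e) remain valid. Also $\cor{1;1}=0$, since $(2-2g)\cor{1;1}=\cor{1;z,1}=\cor{1;1,z}=0$.

If $P_j$ has degree $a_j$, define the {\it weight} of $\cor{\xi;P_1,\dots,P_n}$ to be
\[\deg\xi+\sum_j(a_j-1).\]
Rules (a)--(c) preserve the weight. Let $\cN^w$ be the span of the correlators of weight at least $w$. We will show that $\cN^w=0$ for all $w\in\mathbb Z$.

\begin{lem}\label{lem:bounded}
We have $\cN^w=\cN^0$ for $w<0$, and $\cN^w=0$ for $w$ large.
\end{lem}
\pf Using (a)--(c), remove the diagonals from $\xi$ and absorb the $z_j$ into the arguments. Move each argument to the first place and take out its coefficient in $K$. The commutator terms have fewer arguments and the same weight. By induction on $n$, $\cN^w$ is therefore spanned by correlators $\cor{1;M_1,\dots,M_n}$ of weight at least $w$, where the $M_j$ are monomials in $z$ and the $\tilde p_\alpha$.

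These monomials commute, so such a correlator is symmetric. It vanishes if some $M_j=1$, which proves the first claim. It also vanishes if some $M_j$ has degree at least $L$.

Let $B=\Q[\tilde p]/(\tilde p)^L$. Multiplying by $z_0$ and taking the correlator defines a linear map $C_{\{0\}}(B)\to\cN$. It sends $\prod_j\int M_j$ to $(2-2g)\cor{1;M_1,\dots,M_n}$. If $\deg M\geq2$, then $M=ab$ with $a^{(0)}$ and $b^{(0)}$ nilpotent, so $\int M$ is nilpotent by Lemma~\ref{lem:nil}. There are finitely many monomials of degree less than $L$. If the weight is large, one such monomial of degree at least $2$ occurs many times, and the correlator vanishes. $\Box$

\begin{lem}\label{lem:eigen}
If $E\in Ke+\fm^2$, then $\cN^w=\cN^{w+1}$ for $w\neq(3-d)(g-1)$.
\end{lem}
\pf Let $x=\cor{\xi;{\bf P}}$ have weight $w$. Put the element $\cE$ of (\ref{eq:cE}) in front and move it to the end. By (c) and (d),
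\[\cor{\xi;\cE,{\bf P}}=\sum_j\cor{\xi;\dots,\{\cE,P_j\},\dots}.\]
Compute the left side by (e). The term $u$ contributes $0$, and the terms in $\sM^2$ contribute to $\cN^{w+1}$. So modulo $\cN^{w+1}$,
\[0\equiv\big((3-c)(1-g)+\deg\xi-n-(d-c)(1-g)\big)x+\sum_j\cor{\xi;\dots,\Theta P_j,\dots}.\]
By (\ref{eq:Theta}), the right side is congruent to $\big(w-(3-d)(g-1)\big)x$. $\Box$

\begin{lem}\label{lem:d01}
If $d\leq1$, then $\cN^w=\cN^{w+1}$ for $w\geq2g-2$.
\end{lem}
\pf Here $\fm^2=\fm^3$. So any $P\in\sM^2$ is congruent modulo $z\sM+\sM^3$ to $P'+zf$, with $P'\in\sI$ and $f\in K$. Then $P'_1=-f$, so $f=0$ by Lemma~\ref{lem:lambda}. Multiplying on the left and iterating, we get
\begin{equation}\label{eq:d01}
\sM^a\subset\sI+z^{a-1}\sM+\sM^{a+1}\qquad(a\geq1).
\end{equation}

We show by induction on $n$ that a correlator of weight $w$ with at most $n$ arguments different from $1$ lies in $\cN^{w+1}$. Work modulo $\cN^{w+1}$. By the inductive hypothesis, the order of the arguments does not matter. For the same reason, a diagonal joining two of the $n$ arguments gives zero, and so does an argument of degree $0$ among them. By (\ref{eq:d01}) and (d), it remains to treat
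\[\varphi_m(\xi)=\cor{\xi;P_1,\dots,P_n,1,\dots,1},\qquad\xi\in\cR_m,\quad\deg\xi=w+m-n,\]
where the $P_j$ have degree $1$.

Let $\mu$ be a monomial of degree $w$ in $z_1,\dots,z_m$. By (b) and (e),
\[\varphi_{m+1}(\mu\Psi_{n,m+1})=(2g-2+m)\,\varphi_m(\mu\Psi_{n,m}).\]
For large $m$ this vanishes, by Lemma~\ref{lem:null}(iii) and (\ref{eq:Psi}). Hence it vanishes for all $m$.

Now use induction on $m$, with $\xi$ a monomial. If $\xi$ contains a diagonal, then $\varphi_m(\xi)$ is zero or is a value of $\varphi_{m-1}$. If some index $l>n$ does not occur in $\xi$, then $\varphi_m(\xi)=0$ by (e). Otherwise $\xi$ is congruent to some $\pm\mu\Psi_{n,m}$ modulo diagonals. So $\varphi_m=0$. $\Box$

\begin{thm}\label{thm:suff}
If $(*)$ holds, then $F_g$ is solvable for every $g\geq2$.
\end{thm}
\pf Fix $i$ and let $w_0=(3-d)(g-1)$. By Lemma~\ref{lem:eigen}, $\cN^w=\cN^{w+1}$ for $w\neq w_0$. If $d\geq4$, then $w_0<0$, and Lemma~\ref{lem:bounded} gives the same equality for $w=w_0$. If $d\leq1$, then $w_0\geq2g-2$, and Lemma~\ref{lem:d01} gives it. So all $\cN^w$ are equal, and they are zero by Lemma~\ref{lem:bounded}. This holds for every $i$, so $\cN=0$. Now apply Lemma~\ref{lem:small}. $\Box$

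\section{Necessity of the condition and the Virasoro constraints}\label{sec:nec}

Let $\cO=K[[x^1,\dots,x^r]]$, with $\partial_\alpha=\partial/\partial x^\alpha$. Embed $K$ in $\cO$ by Taylor expansion, $f(t_0)\mapsto f(t_0+x)$. A function {\it near a generic point} means an element of $\cO[[t_m^\alpha,\ m\geq1]]$. In this way no convergence assumption is needed.

Suppose that $(*)$ fails. Then some factor $A_i$ is in one of the following cases, and we define $\nu$ accordingly.
\begin{itemize}
\item[(I)] Either $E\notin Ke+\fm^2$, or $E\in Ke+\fm^2$ and $d=3$. Put $\nu=(3-c)/2$.
\item[(II)] $E\in Ke+\fm^2$ and $d=2$. Put $\nu=(2-c)/2$.
\end{itemize}
Consider the equations
\begin{equation}\label{eq:wkb}
P^uh=0\quad(P\in\sI),\qquad(z\partial_z+E)h=\nu h.
\end{equation}

\begin{lem}\label{lem:wkb}
In case {\rm(I)} there is $h\in\cO$ with $h(0)=1$ which satisfies {\rm(\ref{eq:wkb})} modulo $z^2$. In case {\rm(II)}, fix $v\in\fm\setminus\fm^2$. There are exact solutions $h,h^*\in\cO[[z]]$ with $h=1$, $h^*=0$ and $vh^*=1$ at $x=z=0$.
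\end{lem}
\pf (I) Take the $K$-span of $E-\nu$ and the operators $X-\lambda(X)$. By Lemma~\ref{lem:lambda}, it is closed under commutators and contains no nonzero function. The formal Frobenius theorem gives $h$.

(II) Let $\cH=\Pi_iA[[z]]$ be the $\sM$-adic completion of $\sD/\sI$, with generator ${\bf 1}$. It is a free $K[[z]]$-module with $\cH/z\cH=A_i$. Put $\cH^a=\sM^a\cH$.

The derivation $\Theta$ acts on $\cH$, and by (\ref{eq:Theta}) it acts on $\cH^a/\cH^{a+1}$ as the scalar $a$. So $\cH^a$ is the product of the eigenspaces of $\Theta$ with eigenvalues $a,a+1,\dots$. Multiplication by $z$ is injective and raises eigenvalues by one. Hence $z\cH\cap\cH^{a+1}=z\cH^a$.

This has two consequences. First, $e_i\fm^3=0$ gives $\cH^3=z\cH^2$. Second, $z{\bf 1}$ and $\hat v{\bf 1}$ are independent in $\cH^1/\cH^2$. So $z^2{\bf 1}$ and $z\hat v{\bf 1}$ are independent in $\cH^2/z\cH^2$.

By the first consequence, the operators $z^{-1}\tilde p_\alpha$ define a flat connection on the free $K[[z]]$-module $\cH^2$. So there are horizontal linear maps $\chi:\cH^2\to\cO[[z]]$ with arbitrary values at $x=0$. The function $f=\chi(z^2{\bf 1})$ satisfies $P^uf=0$ for $P\in\sI$, and $vf=\chi(z\hat v{\bf 1})$. This gives solutions of the first equation in (\ref{eq:wkb}) with the required initial values.

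The operator $\Lambda=z\partial_z+E-\nu$ preserves such solutions. It maps them to multiples of $z$, because $\lambda(E)=\nu$. If $\Lambda f=z^kf'$ with $k\ge1$, then $f'$ is a solution and $\Lambda(f-z^kf'/k)$ is divisible by $z^{k+1}$. Iterating gives a solution of both equations with the same value at $z=0$. $\Box$

\medskip
Let $\mathcal C^n$ be the $n$-th fibre power of the universal curve over $M_g$. Let $M^{rt}_{g,n}\to\mathcal C^n$ be the space of curves with rational tails. The classes $z_j$ and $\Delta_{jk}$ come from $\mathcal C^n$. From now on $\int$ is the push-forward to $M_g$.

We use Faber's formula (see \cite{GP} and \cite{BS}): for $a_j\geq1$ with $\sum a_j=g-2+n$,
\begin{equation}\label{eq:faber}
\int_{\Mb_{g,n}}\lambda_g\lambda_{g-1}\prod_j\psi_j^{a_j}=k_g\,\frac{(2g-3+n)!}{\prod_j(2a_j-1)!!},
\end{equation}
where $k_g\neq0$ depends only on $g$. The class $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\Mb_g$. So it defines a functional on the image of $H^{2g-4}(\Mb_g)$ in $H^{2g-4}(M_g)$. Extend this to a functional $\ell_0$ on $H^*(M_g)$ which is zero in other degrees.

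Define a phase $\sigma$ and a functional $\ell$ as follows.
\begin{itemize}
\item[(I)] $\sigma=u+z\log h$, and $\ell$ takes the component in $H^0(M_g)$.
\item[(II)] $\sigma=u+z\log h+\varepsilon h^*/h$ with $\varepsilon^2=0$, and $\ell$ applies $\ell_0$ to the coefficient of $\varepsilon$.
\end{itemize}
In case (II), $\exp(\sigma/z)=\exp(u/z)(h+\varepsilon h^*/z)$. So in both cases (\ref{eq:wkb}) gives
\begin{gather}
z\,\partial_\alpha\partial_\beta\sigma+\partial_\alpha\sigma\,\partial_\beta\sigma=C^\mu_{\alpha\beta}\,\partial_\mu\sigma,\label{eq:HJ}\\
\partial_1\sigma=1,\qquad(z\partial_z+E+\varepsilon\partial_\varepsilon)\sigma=\sigma+\nu z.\label{eq:HJ2}
\end{gather}
In case (I), (\ref{eq:HJ}) holds only modulo $z^2$. This is enough, because $\ell\int$ then sees only one fibre of $\mathcal C^n\to M_g$, where $z_j^2=0$.

For ${\bf v}=(\gamma_{\alpha_1},\dots,\gamma_{\alpha_n})$, define a class on $\mathcal C^n$ by
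\[\Xi({\bf v})=\exp\Big(\int\sigma\Big)\sum_{\text{partitions}}\ \prod_{\text{blocks }J}\Delta_J\cdot(\partial_J\sigma)(z_J).\]
The sum is over the partitions of $\{1,\dots,n\}$. Here $\Delta_J$ is the class of the locus where the points of $J$ coincide, $z_J$ is any $z_j$ with $j\in J$, and $\partial_J=\prod_{j\in J}\partial_{\alpha_j}$. Let $\Omega_0$ denote the genus-0 Gromov-Witten classes at the point $t_0$, and let $\iota_I$ be the gluing map onto $D_I$.

\begin{lem}\label{lem:Phi}
There are symmetric functionals $\Phi(\,\cdot\,;{\bf v}):H^*(M^{rt}_{g,n})\to\cO$ such that $\Phi(\xi;{\bf v})=\ell\int\xi\,\Xi({\bf v})$ for $\xi\in H^*(\mathcal C^n)$, and
\begin{itemize}
\item[\rm(i)] $\Phi(\iota_{I*}(\xi\otimes\xi');{\bf v})=\Phi(\xi;\gamma_\mu,{\bf v}_{I^c})\int_{\Mb_{0,|I|+1}}\xi'\,\Omega_0({\bf v}_I,\gamma^\mu)$;
\item[\rm(ii)] $\Phi(\pi^*\xi;{\bf v},\gamma_\alpha)=\partial_\alpha\Phi(\xi;{\bf v})$;
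\item[\rm(iii)] $\Phi(\xi;{\bf v},e)=\Phi(\pi_*\xi;{\bf v})$;
\item[\rm(iv)] $E\,\Phi(\xi;{\bf v})=\big((3-c)(1-g)+k+\sum(q_{\alpha_j}-1)\big)\Phi(\xi;{\bf v})$ for $\xi\in H^{2k}$.
\end{itemize}
\end{lem}
\pf We first treat classes $\xi$ from the spaces $\mathcal C^n$. In $\Xi({\bf v},\gamma_\alpha)$, the last point either forms its own block or joins another block. After push-forward, these terms differentiate the exponential and that block respectively. This proves (ii). The equation $\partial_1\sigma=1$ gives $\Xi({\bf v},e)=\pi^*\Xi({\bf v})$, which proves (iii).

By (\ref{eq:HJ2}), $\Xi({\bf v})$ is an eigenvector of $E+\varepsilon\partial_\varepsilon+\deg$ with eigenvalue $\nu(2-2g)+\sum q_{\alpha_j}$. In case (I), $\Phi$ selects its part of degree $n-k$. In case (II), it selects the part of degree $g-2+n-k$ which is linear in $\varepsilon$. Both cases give (iv).

Next we claim the analogue of (\ref{eq:diag}):
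\begin{equation}\label{eq:Phidiag}
\Phi(\Delta_{jk}\xi;{\bf v})=\sum_{I\ni j,k}\gw{0}{{\bf v}_I\,\gamma^\mu}\,\Phi(\xi/I;\gamma_\mu,{\bf v}_{I^c}).
\end{equation}
On both sides, collect the terms in which $j$ and $k$ end up in a given block $J$. Use $\Delta_{jk}\Delta_J=z_J\Delta_J$. The factors for that block are then $\Delta_J\,\partial_{J\setminus\{j,k\}}$ applied to the two sides of (\ref{eq:HJ}). This proves the claim.

We extend $\Phi$ by induction on $n$. By the Fulton--MacPherson presentation, $H^*(M^{rt}_{g,n})$ is the quotient of the polynomial ring $H^*(\mathcal C^n)[D_I]$ by three kinds of relations:
\begin{itemize}
\item $D_ID_J$, when $I$ and $J$ are neither nested nor disjoint;
\item $\xi D_I$, when $\xi$ restricts to zero on $\Delta_I$;
\item $\Delta_{jk}-\sum_{I\ni j,k}D_I$.
\end{itemize}
See \cite{FM}, and \cite[Theorem 2.9]{Pe} for families. The presentation is stated there for Chow rings. Its proof by the blow-up formula applies equally to cohomology.

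On a monomial $D_IM$, define $\Phi$ by applying the right side of (i) to the restriction of $M$ to $D_I$. If the monomial also has a factor $D_J$ with $J\neq I$, both choices give the same value. Indeed, by (i) for fewer points and the splitting axiom for $\Omega_0$, both give the contraction along $D_I\cap D_J$, or zero if this intersection is empty.

By construction, $\Phi$ kills $D_IM$ whenever $M$ restricts to zero on $D_I$. This covers all multiples of the first two kinds of relations. It also covers the multiples of the third kind by monomials containing some $D_I$. The remaining multiples are killed by (\ref{eq:Phidiag}). So $\Phi$ is well defined. It satisfies (i), because restriction to $D_I$ is surjective in cohomology.

Finally, $H^*(M^{rt}_{g,n})$ is spanned by $H^*(\mathcal C^n)$ and the images of the $\iota_{I*}$. On these images, (ii)--(iv) follow from (i), induction on $n$, and the corresponding properties of $\Omega_0$. $\Box$

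\begin{lem}\label{lem:G}
There is a function $G\neq0$ near a generic point whose covariant derivatives on the small phase space are
\begin{equation}\label{eq:G}
\nabla^nG(T^{a_1}v_1,\dots,T^{a_n}v_n)=\Phi(\psi_1^{a_1}\cdots\psi_n^{a_n};{\bf v}).
\end{equation}
The function $F_g+G$ satisfies all genus-$g$ equations.
\end{lem}
\pf Equation (\ref{eq:G}) prescribes all Taylor coefficients along the small phase space. They come from a function exactly when they are compatible with the derivations $\partial_\alpha$. By (\ref{eq:T}), this compatibility is Lemma~\ref{lem:Phi}(ii) combined with (i).

Evaluate the linear part $[\xi\,|\,{\bf v}]$ on $G$ and restrict to the small phase space. By (i) and (iii), the result is $\Phi(\xi|_{M^{rt}_{g,n}};{\bf v})$, which vanishes if the class of $\xi$ does. Descendant arguments only multiply $\xi$ by $\psi$-classes. By (iii), (iv) and (\ref{eq:brackets}), all covariant derivatives of (\ref{eq:sdx}) also hold for $G$ on the small phase space. The equations are closed under differentiation, so $G$ satisfies their linear parts identically.

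In case (I), $G$ restricts to $h^{2-2g}$. In case (II), take $v$ as in Lemma~\ref{lem:wkb}. Since $vu=0$, the value of $\Phi(\psi_1^{g-1};v)$ at $x=0$ is $\int_{\Mb_{g,1}}\lambda_g\lambda_{g-1}\psi_1^{g-1}\neq0$. So $G\ne0$ in both cases. $\Box$

\medskip
The genus-$g$ Virasoro constraints prescribe $\vl_kF_g$, $k\geq-1$, in terms of lower genus data. Here the $\vl_k$ are the Virasoro vector fields of \cite[Section 4]{L1}. The next lemma is proved in the appendix.

\begin{lem}\label{lem:vir}
$\vl_kG=0$ for all $k\geq-1$.
\end{lem}

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{itemize}
\item[\rm(1)] Condition $(*)$ holds.
\item[\rm(2)] $F_g$ is solvable for every $g\geq2$.
\item[\rm(3)] For some $g\geq2$, $F_g$ is the only solution $F$ of the genus-$g$ equations near a generic point with $\vl_kF=\vl_kF_g$ for all $k\geq-1$.
\end{itemize}
When they hold, every $F_g$ is given by a finite formula in genus-0 and genus-1 data.
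\end{thm}
\pf Theorem~\ref{thm:suff} shows that (1) implies (2). Clearly (2) implies (3). If (1) fails, then by Lemmas~\ref{lem:G} and \ref{lem:vir} the function $F_g+G$ contradicts (3) for every $g\ge2$. The last statement follows from (2) by induction on $g$. $\Box$

\medskip
\noindent{\bf Remark}: (1) If $V$ has odd cohomology, restrict the equations to the even variables. Their linear parts then involve only even classes. So the equivalence holds for the restriction of $F_g$, with $A$ the even quantum cohomology.

(2) Suppose that $c_1(V)=0$ and that the even cohomology is generated by $H^2$. By the dimension axiom, $A$ is local, $\fn^k$ is the part of degree at least $2k$, and $E\in Ke+\fn^2$. So $(*)$ holds exactly when $c\neq2,3$. For example, it holds for an elliptic curve and for a product of two K3 surfaces, and it fails for a K3 surface and for the quintic threefold.

(3) Condition $(*)$ is checked on each local factor of $(A,E)$. For a blow-up, $(A,E)$ is the product of the pair for the ambient variety and of copies of the pair for the centre \cite{Ir}. So $(*)$ holds for the blow-up of a projective space along an elliptic curve, or along a product of two K3 surfaces. These varieties do not have semisimple quantum cohomology.

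\appendix
\section{Appendix: Proof of Lemma~\ref{lem:vir}}

Let ${\rm v}^\alpha=\gw{0}{e\,\gamma^\alpha}$. Extend functions from the small phase space to the big one by substituting ${\rm v}^\alpha$ for $t_0^\alpha$. The extended functions are exactly those killed by all $T(W)$. By (\ref{eq:brackets}), $\vx$ acts on them as $E$. The functions $\gw{0}{\gamma_\alpha\gamma^\mu}$ are of this kind, so
\begin{equation}\label{eq:const}
U\bullet\gamma_\alpha=(U{\rm v}^\beta)\,C^\mu_{\alpha\beta}\gamma_\mu .
\end{equation}

For a vector field $W$, define a power series $B_W(z)$, linear in $W$ over functions, by $B_{T^a\gamma_\alpha}=(-z)^ap_\alpha^uh$. Put $B=B_\vs$. In case (II), define $B^*$ in the same way from $h^*$.

\medskip\noindent{\it The action of $\vl_k$ on $B$.}
By (\ref{eq:wkb}) and (\ref{eq:const}), $(zU+Uu)B_{\gamma_\alpha}=B_{U\bullet\gamma_\alpha}$. Together with (\ref{eq:T}), this gives $(zU+Uu)B_W=-B_{\nabla_UT(W)}$ for all $W$. Taking $W=\vs$,
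\[(zU+Uu)B=B_U.\]
In case (I) these identities hold modulo $z^2$.

By \cite[Sections 3 and 4]{L1}, $\vl_k=-R^{k+1}\vs$, where $R$ is linear over functions and
\[R\gamma_\alpha=\vx\bullet\gamma_\alpha+\big(q_\alpha+\tfrac{3-c}2\big)T\gamma_\alpha,\qquad RT=TR+T^2.\]
Since $(z\partial_z+E)B_{\gamma_\alpha}=(\nu+q_\alpha)B_{\gamma_\alpha}$, it follows that $B_{RW}=\mathsf RB_W$, where
\[\mathsf R=u-z^2\partial_z+\big(\nu-\tfrac{3-c}2\big)z.\]
Thus $(z\vl_k+\vl_ku)B=-\mathsf R^{k+1}B$. The function $B(0)$ is invertible, so setting $z=0$ gives $\vl_ku=-u^{k+1}$. Hence
\begin{equation}\label{eq:LB}
z\,\vl_kB=-(\mathsf R^{k+1}-u^{k+1})B .
\end{equation}
In case (II), the same equation holds for $B^*$.

\medskip\noindent{\it A formula for $G$.}
Write $T(e)-\vd=\sum_{a\geq1}y_a^\alpha T^a\gamma_\alpha$. The $y_a^\alpha$ vanish on the small phase space. By (\ref{eq:T}) and $\nabla_W\vd=-W$, we have $T^a\gamma_\alpha=\partial/\partial y_a^\alpha$ in the coordinates $({\rm v},y)$.

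On $M^{rt}_{g,n}$ we have $\psi_1\cdots\psi_n=\Psi_{0,n}$. To see this, note that $\Psi_{0,n}$ vanishes on every diagonal by (\ref{eq:Psi}), hence on every $D_I$. Also $\psi_1\cdots\psi_n=\psi_n\pi^*(\psi_1\cdots\psi_{n-1})$, and $\psi_n$ differs from the last factor of $\Psi_{0,n}$ by divisors $D_I$ with $|I|\geq3$. These divisors kill $\Psi_{0,n-1}$, so the identity follows by induction.

Expanding $\Psi_{0,n}$ gives a sum over permutations, with a factor $-z_J\Delta_J$ for each cycle $J$. So for a series $Y(z)$ we have the formal identity
\begin{equation}\label{eq:exp}
\sum_n\frac1{n!}\int\prod_{j=1}^n\psi_jY(-\psi_j)=\exp\int z\log(1-Y).
\end{equation}
Expand $G$ in the variables $y$ by (\ref{eq:G}). Only the partition into single points contributes to $\Xi$. Take $Y=\sum_a(-z)^{a-1}y_a^\alpha\partial_\alpha\sigma$. Then $\exp((\sigma-u)/z)(1-Y)$ equals $B$ in case (I) and $B+\varepsilon B^*/z$ in case (II). So (\ref{eq:exp}) gives
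\[G=B(0)^{2-2g}\ \text{ in case (I)},\qquad G=\ell_0\Big(\int\frac{B^*}B\cdot\exp\int z\log B\Big)\ \text{ in case (II)}.\]

\noindent{\it Case {\rm(I)}.} Here $\mathsf R\equiv u$ modulo $z^2$. So (\ref{eq:LB}) gives $\vl_kB(0)=0$, and $\vl_kG=0$.

\medskip\noindent{\it Case {\rm(II)}.} Let $\phi(\zeta)$ and $\phi^*(\zeta)$ be obtained from $B$ and $B^*$ by the substitution $(-z)^a\mapsto\zeta^{2a+1}/(2a+1)!!$. We claim that
\begin{equation}\label{eq:res}
G=k_g\,(2g-2)!\ {\rm Res}_{\zeta=0}\ \phi^{1-2g}\,d\phi^* .
\end{equation}
Regard this as an identity in the coefficients of $B$ and $B^*$. Both sides are linear in $B^*$, vanish for $B^*=B$, and are homogeneous of degree $1-2g$ in $B$. So we may assume $B(0)=1$ and $B^*(0)=0$. Apply (\ref{eq:exp}) with $Y=1-B-\varepsilon B^*/z$, and then (\ref{eq:faber}). This shows that $G$ is the coefficient of $\zeta^{2g-2}$ in
\[k_g\,\partial_\zeta\phi^*\sum_{n\geq0}\frac{(2g-2+n)!}{n!}\Big(1-\frac\phi\zeta\Big)^n=k_g\,(2g-2)!\ \partial_\zeta\phi^*\cdot\Big(\frac\phi\zeta\Big)^{1-2g},\]
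which is (\ref{eq:res}).

Under the map $B\mapsto\partial_\zeta\phi$, the operator $\mathsf R=u-z^2\partial_z-z/2$ becomes multiplication by $u+\zeta^2/2$, and $-zB$ is sent to $\zeta\phi$. So (\ref{eq:LB}) becomes
\[\vl_k\phi=\frac{(u+\zeta^2/2)^{k+1}-u^{k+1}}{\zeta}\,\partial_\zeta\phi ,\]
and the same equation holds for $\phi^*$. Thus $\vl_k$ acts on the form $\phi^{1-2g}d\phi^*$ as a Lie derivative in $\zeta$. The result is an exact form, so its residue is zero. Hence $\vl_kG=0$. $\Box$

\end{document}
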